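\documentclass{amsart}
\usepackage{lmodern,amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Distinctness of asymptotic smoothness properties for every ordinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Causey's theorem on the containments among the transfinite asymptotic smoothness classes of operators and on their distinctness. The containments rest on one observation about Szlenk rank functions. The classes are separated by explicit weighted summation operators, which replace the spaces of Tsirelson, Tzafriri, and Schlumprecht. The proof needs no hypothesis on the cofinality of the ordinal, and so it also answers a question of Causey.
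\end{abstract}

\maketitle

\section{Introduction}

Knaust, Odell, and Schlumprecht \cite{KOS} proved that a separable Banach space has an equivalent asymptotically uniformly smooth norm precisely when its Szlenk index is at most $\omega$, and Raja \cite{Raja} later removed the separability assumption. Godefroy, Kalton, and Lancien \cite{GKL} computed the supremum of the power types of such norms from the growth of the $\ee$-Szlenk indices. In \cite{C3}, Causey extended their computation to operators and to every ordinal $\xi$.

Four classes of operators describe what can happen at a critical exponent $p$. The class $\TT_{\xi,p}$ is defined by an equivalent norm with modulus of power type $p$, the class $\AAA_{\xi,p}$ by upper $\ell_p$ estimates on weakly null trees with finitely many levels, the class $\NN_{\xi,p}$ by the same estimates for equal coefficients, and the class $\PP_{\xi,p}$ by the growth of the Szlenk indices. They were studied in \cite{C4,C5,C6}; see \cite{CFL} for an account of the case $\xi=0$. Writing $\DD_\xi$ for the operators of Szlenk index at most $\omega^\xi$, we prove the following.

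\begin{theorem}\label{main}
Let $\xi$ be any ordinal and let $1<p<\infty$. Then
$$\DD_\xi\subsetneq\TT_{\xi,\infty}\subsetneq\AAA_{\xi,\infty}=\NN_{\xi,\infty}\subsetneq\PP_{\xi,\infty}\subsetneq\TT_{\xi,p}\subsetneq\AAA_{\xi,p}\subsetneq\NN_{\xi,p}\subsetneq\PP_{\xi,p}\subsetneq\DD_{\xi+1}.$$
\end{theorem}

This contains the main result of \cite{C6}, Theorem 1.1 there, which gives the same chain but asserts that all of its containments are proper only when $\xi$ has countable cofinality. The case not covered by the examples of \cite{C6} is the distinctness of $\TT_{\xi,p}$ and $\AAA_{\xi,p}$ for uncountable cofinality. It is posed there as Question 6.1, and Theorem \ref{main} answers it affirmatively.

In \cite{C6}, the containments are deduced from the renorming theorems of \cite{C3,C4}, which depend on stabilization results for trees. The classes are separated by means of spaces of Tsirelson, Tzafriri, and Schlumprecht type. These are then transferred to higher ordinals by direct sums, with separate constructions at successor and limit ordinals. We use none of these results. For the containments, we add the Szlenk rank of a functional to an upper semicontinuous function, and observe that the set where the sum is almost maximal has small Szlenk index. This yields both the basic estimate on weakly null trees and the equivalent norm. For distinctness, we use the operators
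$$x\longmapsto\Bigl(\sum_{k}w_k\,x(k,t_k)\Bigr)_{(t_1,t_2,\ldots)}$$
on an $\ell_1$-sum of function spaces. The weights $w_k=k^{-1/q}$ and $w_k=k^{-1/q}\log(k+1)$, where $1/p+1/q=1$, give two of the separations. A third comes from letting $w_k$ depend on $t_1,\ldots,t_{k-1}$. The examples in \cite{C6} have the additional feature of being identity operators. That feature is not part of the theorem, and we do not reprove it.

Several statements and ideas below have earlier sources. Lemmas \ref{lower} and \ref{upper} are versions of estimates recorded in \cite{C5}. Proposition \ref{renorm} and Lemma \ref{smooth} are results of \cite{C3}, the former extending \cite{GKL}. We include proofs of all four. Building a norm from a sum over derived sets at all scales goes back to Lancien \cite{Lancien}, who used distances to convex derived sets where we use ranks. The closest precursor of our constant weights is the formula in \cite{C5} for the $\AAA_{\xi,p}$ constant of a finite direct sum of operators. The variable weights are modeled on the repeated averages of Argyros, Mercourakis, and Tsarpalias \cite{AMT} and on the admissibility condition of Tsirelson \cite{Tsirelson}.

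\section{Definitions}

Scalars may be real or complex. Throughout, $1<p\leqslant\infty$ and $1/p+1/q=1$. The trees and classes are those of \cite{C6}.

\subsection{The trees $\Gamma_{\xi,n}$}

A \emph{tree} is a set $T$ of non-empty finite sequences which contains the non-empty initial segments of its members. We write $s\leqslant t$ if $s$ is an initial segment of $t$, and $MAX(T)$ for the set of maximal members. The derived trees are $T^0=T$ and $T^{\beta+1}=T^\beta\setminus MAX(T^\beta)$, with intersections at limit ordinals. If the entries are ordinals, $\zeta+T$ is the copy of $T$ obtained by adding $\zeta$ on the left of every entry.

The trees $\Gamma_{\xi,n}$ and their coefficients $\mathbb{P}_{\xi,n}:\Gamma_{\xi,n}\to[0,1]$ are built by the following rules, in which a copy of a tree inherits its coefficients.
\begin{enumerate}[(i)]
\item $\Gamma_{0,1}=\{(0)\}$, with coefficient $1$.
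\item $\Gamma_{\xi,n+1}$ consists of $\omega^\xi n+\Gamma_{\xi,1}$ and of the concatenations of its maximal members with members of $\Gamma_{\xi,n}$.
\item $\Gamma_{\xi+1,1}=\bigcup_n\Gamma_{\xi,n}$, with the coefficients on $\Gamma_{\xi,n}$ divided by $n$.
\item $\Gamma_{\xi,1}=\bigcup_{\zeta<\xi}(\omega^\zeta+\Gamma_{\zeta+1,1})$ if $\xi$ is a limit ordinal.
\end{enumerate}
In (iii) and (iv), members of different pieces are incomparable. The members of $\Gamma_{\xi,n}$ are strictly decreasing sequences in $[0,\omega^\xi n)$. A maximal member passes through $n$ \emph{levels}, each a copy of $\Gamma_{\xi,1}$, and the coefficients it meets on each level have sum $1$. For a set $D$, the tree $\Gamma_{\xi,n}.D$ consists of all $(\zeta_i,d_i)_{i=1}^l$ with $(\zeta_i)_{i=1}^l\in\Gamma_{\xi,n}$ and $d_i\in D$. Its levels and coefficients are read from the first coordinates.

Let $X$ be a Banach space and let $D_X$ be the directed set of weakly open neighborhoods of $0$. Let $\mathcal{B}_{\xi,n}$ be the set of collections $(x_t)_{t\in\Gamma_{\xi,n}.D_X}\subset B_X$ for which all the nets $(x_{t\smallfrown(\zeta,U)})_{U\in D_X}$ are weakly null, where $t$ may be empty. For such a collection and a maximal $t$, the $i$th \emph{average} $z_i^t\in B_X$ is the sum of $\mathbb{P}_{\xi,n}(s)x_s$ over all $s\leqslant t$ on level $i$. For bounded $f:B_X\to\mathbb{R}$, put
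$$L_\xi f=\sup_{\mathcal{B}_{\xi,1}}\ \inf_{t\in MAX(\Gamma_{\xi,1}.D_X)}f(z_1^t).$$
We write $L_\xi^xf(x)$ when the variable has to be named. The following properties are immediate from the definition.
\begin{enumerate}[(L1)]
\item $L_\xi$ is monotone, and $L_\xi(\phi\circ f)=\phi(L_\xi f)$ for continuous, non-decreasing $\phi$.
\item If $L_\xi f<c$ and $g\leqslant b$ on the set $\{f<c\}$, then $L_\xi g\leqslant b$.
\item $L_\xi^xf(\lambda x)\leqslant L_\xi f$ whenever $|\lambda|\leqslant1$. In particular, $f(0)\leqslant L_\xi f$.
\end{enumerate}
The parts of a collection which lie in incomparable subtrees can be chosen independently, and for independent choices $\sup_{(c_j)}\inf_jg_j(c_j)=\inf_j\sup_cg_j(c)$. Applied to rule (ii), this gives
\begin{equation}\label{levels}
\sup_{\mathcal{B}_{\xi,n}}\ \inf_t F(z_1^t,\ldots,z_n^t)=L_\xi^{x_1}\cdots L_\xi^{x_n}F(x_1,\ldots,x_n)
\end{equation}
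for bounded $F$. Rules (i), (iii), and (iv) then become
\begin{equation}\label{rec}
L_0f=\inf_{U\in D_X}\sup_{U\cap B_X}f,\qquad
L_{\xi+1}f=\inf_nL_\xi^{x_1}\cdots L_\xi^{x_n}f\Bigl(\frac1n\sum_{i=1}^nx_i\Bigr),\qquad
L_\xi f=\inf_{\zeta<\xi}L_{\zeta+1}f\quad(\xi\text{ limit}).
\end{equation}

\subsection{Moduli and ideals}

For weak$^*$-compact $K\subset X^*$ and $\ee>0$, the set $s_\ee(K)$ is obtained by removing from $K$ every relatively weak$^*$-open subset of diameter at most $\ee$. Its iterates $s_\ee^\beta(K)$, with intersections at limit ordinals, are weak$^*$-compact. They increase with $K$ and decrease with $\ee$. We need three elementary rules for weak$^*$-compact sets.
\begin{enumerate}[(S1)]
\item $s^\beta_{|\lambda|\ee}(\lambda K)=\lambda s_\ee^\beta(K)$ for scalars $\lambda\neq0$.
\item If $V$ is weak$^*$-open and $K\cap V\subset M$, then $s_\ee^\beta(K)\cap V\subset s_\ee^\beta(M)$.
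\item $s_{2\ee}^\beta(K_1\cup\dots\cup K_m)\subset s_\ee^\beta(K_1)\cup\dots\cup s_\ee^\beta(K_m)$.
\end{enumerate}
Each follows by induction from the case $\beta=1$, which is clear for (S1) and (S2). For (S3), a point outside every $s_\ee(K_i)$ has a neighborhood which misses the $K_i$ not containing the point and meets each of the others in a set of diameter at most $\ee$. For non-empty $K$, we write $h_K(x)=\max_{x^*\in K}\re x^*(x)$.

Let $A:X\to Y$ be an operator, where we may assume $Y\neq\{0\}$. If $K=A^*B_{Y^*}$, then $h_K(x)=\|Ax\|$. We write $A\in\DD_\xi$ if $s_\ee^{\omega^\xi}(K)=\varnothing$ for all $\ee>0$. Let $Sz_\xi(A,\ee)$ be the least $n\in\nn$ with $s_\ee^{\omega^\xi n}(K)=\varnothing$, or $\infty$ if there is none, and let
$$\mathsf{p}_\xi(A)=\limsup_{\ee\to0^+}\frac{\log Sz_\xi(A,\ee)}{|\log\ee|}.$$
For $\sigma>0$ and scalars $a=(a_1,\ldots,a_n)$, let
$$\varrho_\xi(\sigma;A)=\sup_{y\in B_Y}L_\xi^x\|y+\sigma Ax\|-1,\qquad
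\|a\|_{\xi,A}=L_\xi^{x_1}\cdots L_\xi^{x_n}\Bigl\|A\sum_{i=1}^na_ix_i\Bigr\|,$$
and let $\theta_{\xi,n}(A)$ be the value of $\|a\|_{\xi,A}$ when $a_1=\dots=a_n=1/n$. By \eqref{levels} and (L3), these agree with the quantities in \cite{C6}, and $\varrho_\xi\geqslant0$. The four classes are defined as follows.
\begin{enumerate}[(i)]
\item $A\in\TT_{\xi,p}$ if, for some equivalent norm on $Y$, $\sup_{\sigma>0}\varrho_\xi(\sigma;A)/\sigma^p<\infty$. For $p=\infty$, the requirement is instead that $\varrho_\xi(\sigma;A)=0$ for some $\sigma>0$.
\item $A\in\AAA_{\xi,p}$ if there is $C$ such that $\|a\|_{\xi,A}\leqslant C\|a\|_p$ for all finite sequences $a$.
\item $A\in\NN_{\xi,p}$ if $\sup_nn^{1/q}\theta_{\xi,n}(A)<\infty$.
\item $A\in\PP_{\xi,p}$ if $\mathsf{p}_\xi(A)\leqslant q$.
\end{enumerate}

\section{Containments of the classes}

\begin{theorem}\label{contain}
For every ordinal $\xi$ and $1<r<p\leqslant\infty$,
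$$\DD_\xi\subset\TT_{\xi,p}\subset\AAA_{\xi,p}\subset\NN_{\xi,p}\subset\PP_{\xi,p}\subset\TT_{\xi,r}.$$
Moreover, $\PP_{\xi,p}\subset\DD_{\xi+1}$ and $\AAA_{\xi,\infty}=\NN_{\xi,\infty}$.
\end{theorem}

We first compare $L_\xi$ with the Szlenk derivation. In the next three lemmas, $K\subset X^*$ is non-empty and weak$^*$-compact, and $\ee>0$.

\begin{lemma}\label{lower}
If $x^*\in s_\ee^{\omega^\xi n}(K)$, $y\in X$, and $\sigma>0$, then
$$L_\xi^{x_1}\cdots L_\xi^{x_n}h_K\Bigl(y+\sigma\sum_{i=1}^nx_i\Bigr)\geqslant\re x^*(y)+n\sigma\ee/4.$$
\end{lemma}

\begin{proof}
The case $n=1$ says that $L_\xi^xh_K(y+\sigma x)\geqslant h_{K'}(y)+\sigma\ee/4$, where $K'=s_\ee^{\omega^\xi}(K)$. For fixed $\xi$, iterating this gives every $n$. We prove the case $n=1$ by induction on $\xi$. By \eqref{rec}, the limit step is immediate, and the successor step is the statement for all $n$ with $\sigma/n$ in place of $\sigma$.

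Let $\xi=0$. Choose a net $x_\lambda^*\in K$ converging weak$^*$ to $x^*$, and $x_\lambda\in B_X$ with $\re(x_\lambda^*-x^*)(x_\lambda)>\ee/2$. Passing to a subnet, assume that $(x_\lambda)$ is weakly Cauchy. Fix $U\in D_X$ and $\eta>0$. For large $\mu$ and then larger $\lambda$, the vector $x=(x_\lambda-x_\mu)/2$ lies in $U\cap B_X$, and the numbers $x^*(x)$, $(x_\lambda^*-x^*)(x_\mu)$, $(x_\lambda^*-x^*)(y)$ have modulus less than $\eta$. Hence
$$h_K(y+\sigma x)\geqslant\re x_\lambda^*(y+\sigma x)\geqslant\re x^*(y)-\eta+\sigma(\ee/4-2\eta).\qedhere$$
\end{proof}

Suppose that $s_\ee^{\omega^\xi m}(K)=\varnothing$ for some $m\in\nn$. The \emph{rank} of $x^*\in K$ is then
$$\rk_\ee(x^*)=\max\{j\geqslant0:x^*\in s_\ee^{\omega^\xi j}(K)\}<m.$$
This function is weak$^*$ upper semicontinuous. The next lemma is the observation mentioned in the introduction.

\begin{lemma}\label{slice}
In this situation, let $g:K\to\mathbb{R}$ be weak$^*$ upper semicontinuous, let $\delta>0$, and put $G=g+2\delta\rk_\ee$. Then the weak$^*$-compact set $S=\{G\geqslant\max G-\delta\}$ satisfies $s_\ee^{\omega^\xi}(S)=\varnothing$.
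\end{lemma}

\begin{proof}
Suppose $x^*\in s_\ee^{\omega^\xi}(S)$, and let $j=\rk_\ee(x^*)$. Choose a weak$^*$-open $V\ni x^*$ with $g<g(x^*)+\delta$ on $K\cap V$. A point of $K\cap V$ of rank less than $j$ has $G<G(x^*)-\delta$, so it is not in $S$. Thus $S\cap V\subset s_\ee^{\omega^\xi j}(K)$. By (S2), $x^*\in s_\ee^{\omega^\xi(j+1)}(K)$, contrary to the choice of $j$.
\end{proof}

\begin{lemma}\label{upper}
If $s_\ee^{\omega^\xi}(K)=\varnothing$, then $L_\xi h_K\leqslant\ee$. In particular, $L_\xi^x\|Ax\|=0$ for $A\in\DD_\xi$.
\end{lemma}

\begin{proof}
We use induction and \eqref{rec}. If $\xi=0$, then $K$ is covered by finitely many sets of diameter at most $\ee$. Choosing one functional from each, we find for every $\eta>0$ some $U\in D_X$ with $h_K\leqslant\ee+\eta$ on $U\cap B_X$. If $\xi$ is a limit, compactness gives $\zeta<\xi$ with $s_\ee^{\omega^{\zeta+1}}(K)=\varnothing$, and $L_\xi h_K\leqslant L_{\zeta+1}h_K\leqslant\ee$.

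Assume the result for $\xi$, and let $s_\ee^{\omega^{\xi+1}}(K)=\varnothing$. By compactness, $s_\ee^{\omega^\xi m}(K)=\varnothing$ for some $m\in\nn$. Fix $R>0$ with $K\subset RB_{X^*}$ and put
$$\Phi(y)=\max_{x^*\in K}\bigl(\re x^*(y)+2R\rk_\ee(x^*)\bigr)\geqslant h_K(y).$$
Given $y\in X$, let $S$ be the set of Lemma \ref{slice} for $g(x^*)=\re x^*(y)$ and $\delta=R$. Considering $x^*\in S$ and $x^*\notin S$ separately, we get $\Phi(y+x)\leqslant\Phi(y)+\max\{h_S(x),0\}$ for $x\in B_X$. By the inductive hypothesis, $L_\xi^x\Phi(y+x)\leqslant\Phi(y)+\ee$. Iterating,
$$L_\xi^{x_1}\cdots L_\xi^{x_n}h_K(x_1+\dots+x_n)\leqslant\Phi(0)+n\ee.$$
Divide by $n$ and let $n\to\infty$.
\end{proof}

Using all scales at once in the same construction produces the equivalent norm.

\begin{proposition}\label{renorm}
If $1<p<\infty$ and $\mathsf{p}_\xi(A)<q$, then $A\in\TT_{\xi,p}$.
\end{proposition}

\begin{proof}
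Multiplying the norm of $Y$ by a constant does not change $\mathsf{p}_\xi(A)$, so assume $K=A^*B_{Y^*}\subset B_{X^*}$. Since $\sum_k2^{-kq}Sz_\xi(A,2^{-k})<\infty$, the series
$$u=\sum_{k=0}^\infty2\cdot2^{-kq}\rk_{2^{-k}}$$
converges uniformly on $K$. Its sum is upper semicontinuous, takes values in some interval $[0,C]$, and is invariant under unimodular scalars by (S1). Put
$$\Phi(y)=\max_{y^*\in B_{Y^*}}\bigl(\re y^*(y)+u(A^*y^*)\bigr),\qquad y\in Y.$$
Then $\Phi$ is convex, continuous, and invariant under unimodular scalars, and $\|y\|\leqslant\Phi(y)\leqslant\|y\|+C$. We claim that
\begin{equation}\label{potential}
L_\xi^x\Phi(y+\sigma Ax)\leqslant\Phi(y)+(6\sigma)^p\qquad(y\in Y,\ \sigma>0).
\end{equation}

Fix $y$, and for $x^*\in K$ let
$$G(x^*)=\max\{\re y^*(y):y^*\in B_{Y^*},\ A^*y^*=x^*\}+u(x^*),\qquad d(x^*)=\Phi(y)-G(x^*)\geqslant0.$$
The first summand of $G$ is upper semicontinuous, because its superlevel sets are images of weak$^*$-compact sets. Also $\max G=\Phi(y)$. Lemma \ref{slice}, with $\ee=2^{-k}$ and $\delta=2^{-kq}$, therefore applies to $S_k=\{d\leqslant2^{-kq}\}$; here $g$ is $G$ with the $k$th term of $u$ omitted. Fix $m\in\nn$ and let $S=\bigcup_{k=0}^m2^kS_k$. By (S1) and (S3), $s_2^{\omega^\xi}(S)=\varnothing$, so $L_\xi h_S\leqslant2$ by Lemma \ref{upper}.

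Suppose $x\in B_X$ and $h_S(x)<3$. Then
$$\re x^*(x)\leqslant6d(x^*)^{1/q}+3\cdot2^{-m}\qquad(x^*\in K).$$
This is clear if $d(x^*)>1$. Otherwise, take the largest $k\leqslant m$ with $x^*\in S_k$. Then $\re x^*(x)<3\cdot2^{-k}$, and either $k=m$ or $2^{-k}<2d(x^*)^{1/q}$. Young's inequality gives $6\sigma d^{1/q}\leqslant(6\sigma)^p+d$, so
$$\Phi(y+\sigma Ax)=\max_{x^*\in K}\bigl(\Phi(y)-d(x^*)+\sigma\re x^*(x)\bigr)\leqslant\Phi(y)+(6\sigma)^p+3\sigma2^{-m}.$$
Applying (L2) and letting $m\to\infty$ proves \eqref{potential}.

The set $\{\Phi\leqslant C+1\}$ is the unit ball of an equivalent norm $\tn{\cdot}$ on $Y$. If $b\geqslant0$ and $\Phi(z)\leqslant C+1+b$, then convexity and $\Phi(0)\leqslant C$ give $\Phi(z/(1+b))\leqslant C+1$. Thus $\tn{z}\leqslant1+\max\{\Phi(z)-C-1,0\}$ for all $z$. By \eqref{potential} and (L1), $\varrho_\xi(\sigma;A)\leqslant(6\sigma)^p$ in this norm.
\end{proof}

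\begin{lemma}\label{smooth}
If $A\in\TT_{\xi,p}$, there are an equivalent norm $\tn{\cdot}\geqslant\|\cdot\|$ on $Y$ and a constant $C$ such that
$$L_\xi^x\tn{y+aAx}\leqslant\bigl\|(\tn{y},Ca)\bigr\|_p$$
for all $y\in Y$ and all scalars $a$.
\end{lemma}

\begin{proof}
Take a norm $\tn{\cdot}$ as in the definition of $\TT_{\xi,p}$. By (L3), we may assume $a>0$. If $p=\infty$ and $\varrho_\xi(\sigma;A)=0$, put $M=\max\{\tn{y},a/\sigma\}$. Then (L3) gives
$$L_\xi^x\tn{y+aAx}\leqslant ML_\xi^x\tn{y/M+\sigma Ax}\leqslant M.$$
Now let $p<\infty$ and $\varrho_\xi(\sigma;A)\leqslant c\sigma^p$ for all $\sigma$. If $a\leqslant\tn{y}$, then
$$\bigl(L_\xi^x\tn{y+aAx}\bigr)^p\leqslant\tn{y}^p\bigl(1+ca^p/\tn{y}^p\bigr)^p\leqslant\tn{y}^p+(1+c)^pa^p,$$
because $(1+cb)^p\leqslant1+(1+c)^pb$ for $0\leqslant b\leqslant1$. If $a>\tn{y}$, then $\tn{y+aAx}\leqslant(1+\tn{A})a$ on $B_X$. Finally, multiply the norm and $C$ by the same constant to obtain $\tn{\cdot}\geqslant\|\cdot\|$.
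\end{proof}

\begin{proof}[Proof of Theorem \ref{contain}]
If $A\in\DD_\xi$, Lemma \ref{upper} and the triangle inequality give $\varrho_\xi(\cdot\,;A)=0$, so $A\in\TT_{\xi,p}$. If $A\in\TT_{\xi,p}$, then $n$ applications of Lemma \ref{smooth} and (L1) give $\|a\|_{\xi,A}\leqslant C\|a\|_p$, so $A\in\AAA_{\xi,p}$. Taking equal coefficients shows that $\AAA_{\xi,p}\subset\NN_{\xi,p}$. By (L3), $\|a\|_{\xi,A}\leqslant n\theta_{\xi,n}(A)$ when $a$ has length $n$ and $\|a\|_\infty\leqslant1$, so $\NN_{\xi,\infty}\subset\AAA_{\xi,\infty}$.

Suppose $\theta_{\xi,n}(A)\leqslant Cn^{-1/q}$ for all $n$. If $n<Sz_\xi(A,\ee)$, Lemma \ref{lower} with $y=0$ and $\sigma=1/n$ gives $\ee/4\leqslant\theta_{\xi,n}(A)$. Hence $Sz_\xi(A,\ee)\leqslant1+(4C/\ee)^q$, and $A\in\PP_{\xi,p}$.

Finally, let $A\in\PP_{\xi,p}$. Then $Sz_\xi(A,\ee)$ is finite for every $\ee>0$, so $A\in\DD_{\xi+1}$. The conjugate of $r$ exceeds $q$, so $A\in\TT_{\xi,r}$ by Proposition \ref{renorm}.
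\end{proof}

\section{Distinctness of the classes}

\begin{theorem}\label{distinct}
For every ordinal $\xi$ and $1<p\leqslant\infty$:
\begin{enumerate}[(i)]
\item $\DD_\xi\neq\TT_{\xi,\infty}$,
\item $\AAA_{\xi,p}\neq\NN_{\xi,p}$ if $p<\infty$,
\item $\NN_{\xi,p}\neq\PP_{\xi,p}$,
\item $\TT_{\xi,p}\neq\AAA_{\xi,p}$.
\end{enumerate}
\end{theorem}

All the examples have the same domain. Fix $\xi$ and let $T=\Gamma_{\xi,1}.\nn$. For $s\in T$, let $\chi_s$ be the indicator of $\{t\in T:s\leqslant t\}$, and let $Z$ be the closed span of these functions in $\ell_\infty(T)$. Let $X=\ell_1(Z)$. We regard its members as functions on $\nn\times T$, so that
$$\|x\|=\sum_{k=1}^\infty\sup_{t\in T}|x(k,t)|.$$
When $\xi=0$, this space is $\ell_1(c_0)$. Let $\chi_{k,s}\in X$ be the copy of $\chi_s$ in the $k$th summand. For $t\in MAX(T)$, put
$$z_{k,t}=\sum_{s\leqslant t}\mathbb{P}_{\xi,1}(s)\chi_{k,s}\in B_X,\qquad\text{so that}\qquad z_{k,t}(k,t)=1.$$

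For $t=(\zeta_i,n_i)_{i=1}^l\in T$, let $\nu(t)=n_1+\dots+n_l$. For $N\in\nn$ and $\alpha<\omega^\xi$, let $T_{N,\alpha}$ be the subtree of those $t$ for which $\nu(t)\leqslant N$ or $\zeta_1<\alpha$. Call a subset of $\nn\times T$ \emph{thin} if it is contained in some $\{1,\ldots,N\}\times T_{N,\alpha}$. Finite unions of thin sets are thin. The support of $\chi_{k,s}$ is thin: it is a single point if $\xi=0$, and otherwise we take $\alpha$ above the first ordinal of $s$. By approximation, $\{|x|\geqslant\eta\}$ is thin for every $x\in X$ and $\eta>0$.

\begin{lemma}\label{space}
\begin{enumerate}[(i)]
\item For every $k\in\nn$ and bounded $f:B_X\to\mathbb{R}$, $\inf_{t\in MAX(T)}f(z_{k,t})\leqslant L_\xi f$.
\item If $S$ is thin and non-empty, then $L_\xi^x\sup_S|x|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each sequence $(\chi_{k,s\smallfrown(\zeta,n)})_{n=1}^\infty$ is isometrically equivalent to the $c_0$ basis, and so is weakly null. Given $(\zeta_i,U_i)_{i=1}^l\in\Gamma_{\xi,1}.D_X$, choose $n_1,\ldots,n_l$ in turn, each as small as possible, so that $\chi_{k,(\zeta_j,n_j)_{j\leqslant i}}\in U_i$ for each $i$. Assigning $\chi_{k,(\zeta_j,n_j)_{j\leqslant l}}$ to this node defines a member of $\mathcal{B}_{\xi,1}$ whose averages all have the form $z_{k,t}$.

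(ii) We may assume $S=\{1,\ldots,N\}\times T_{N,\alpha}$. For a subtree $W$ of $T$, let $K_k(W)\subset X^*$ consist of $0$ and the evaluations at $(k,t)$ for $t\in W$. This set is weak$^*$-compact. Indeed, a functional in its closure vanishes on the other summands and takes only the values $0$ and $1$ on the $\chi_{k,s}$. The nodes $s$ where it equals $1$ form a chain in $W$ closed under initial segments, and this chain is finite because $T$ has no infinite branch.

If $t\in MAX(W)$, then $\chi_{k,t}$ isolates the evaluation at $(k,t)$ in $K_k(W)$. By induction, $s_\ee^\beta(K_k(W))\subset K_k(W^\beta)$. Now take $W=T_{N,\alpha}$. If $\xi=0$, then $W$ is finite. If $\xi>0$, then $W^\beta=\varnothing$ for $\beta=\max\{N,\alpha\}$, since each member of $W$ has length at most $N$ or has its ordinals decreasing in $[0,\alpha)$; moreover, $\beta+1<\omega^\xi$. In both cases, $s_\ee^{\omega^\xi}(K_k(W))=\varnothing$ for all $\ee>0$. By (S1) and (S3), the same holds for the finite union $K$ of the sets $\lambda K_k(W)$, where $k\leqslant N$ and $\lambda$ is a scalar with $\lambda^4=1$. Since $\sup_S|x|\leqslant2h_K(x)$, Lemma \ref{upper} finishes the proof.
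\end{proof}

Given uniformly bounded functions $w_k:T^\nn\to[0,\infty)$, define $A_w:X\to\ell_\infty(T^\nn)$ by
$$(A_wx)(\tau)=\sum_{k=1}^\infty w_k(\tau)\,x(k,t_k),\qquad\tau=(t_1,t_2,\ldots)\in T^\nn.$$
Call a sequence $(c_k)\subset[0,2]$ \emph{$(n,\tau)$-admissible} if $\sum_kc_k\leqslant n$ and if $c_k\leqslant1/n$ whenever $k\leqslant n$ and $\nu(t_k)\leqslant n$.

\begin{lemma}\label{estimate}
Let $a=(a_1,\ldots,a_n)$ be scalars.
\begin{enumerate}[(i)]
\item For $1<p\leqslant\infty$, we have $\|a\|_{\xi,A_w}\leqslant\|a\|_p\sup\bigl(\sum_kc_kw_k(\tau)^q\bigr)^{1/q}$, where the supremum is over all $\tau$ and all $(n,\tau)$-admissible $(c_k)$.
\item If each $w_k$ is constant and each $a_k\geqslant0$, then $\|a\|_{\xi,A_w}\geqslant\sum_{k=1}^na_kw_k$.
\end{enumerate}
Consequently, for constant weights, $A_w\in\AAA_{\xi,p}$ if and only if $w\in\ell_q$.
\end{lemma}

\begin{proof}
(i) Fix a member of $\mathcal{B}_{\xi,n}$ and let $\eta=1/n^2$. Using Lemma \ref{space}(ii) on one level at a time, choose a maximal node whose averages $x_1,\ldots,x_n$ satisfy $|x_i|<\eta$ on the thin set
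$$\bigl(\{1,\ldots,n\}\times T_{n,0}\bigr)\cup\bigcup_{j<i}\{|x_j|\geqslant\eta\}.$$
At each point of $\nn\times T$, at most one $|x_i|$ is as large as $\eta$, and on $\{1,\ldots,n\}\times T_{n,0}$ none is. Fix $\tau$, and put $b_{ik}=|x_i(k,t_k)|$ and $c_k=\sum_ib_{ik}$. Since $\sum_kb_{ik}\leqslant\|x_i\|\leqslant1$, the sequence $(c_k)$ is $(n,\tau)$-admissible. H\"older's inequality for the measure $(b_{ik})$ gives
$$\Bigl|\Bigl(A_w\sum_ia_ix_i\Bigr)(\tau)\Bigr|\leqslant\sum_{i,k}b_{ik}|a_i|w_k(\tau)\leqslant\|a\|_p\Bigl(\sum_kc_kw_k(\tau)^q\Bigr)^{1/q}.$$
Now apply \eqref{levels}.

(ii) Applying Lemma \ref{space}(i) with index $k$ to the $k$th variable, we see that $\|a\|_{\xi,A_w}$ is at least the infimum of $\|A_w\sum_ka_kz_{k,t_k}\|$ over $t_1,\ldots,t_n\in MAX(T)$. Evaluate at a $\tau$ which begins with $t_1,\ldots,t_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distinct}]
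(i) Let $Q:X\to Z$ be the projection onto the first summand. By Lemma \ref{space}(i), $L_\xi^x\|Qx\|\geqslant1$, so $Q\notin\DD_\xi$ by Lemma \ref{upper}. Let $y\in B_Z$ and $\eta>0$. If $x\in B_X$ satisfies $|x|<\eta$ on the thin set $\{1\}\times\{|y|\geqslant\eta\}$, then $\|y+Qx\|\leqslant1+\eta$. By Lemma \ref{space}(ii) and (L2), $\varrho_\xi(1;Q)=0$, so $Q\in\TT_{\xi,\infty}$.

(ii) Let $w_k=k^{-1/q}$. Since $w\notin\ell_q$, we have $A_w\notin\AAA_{\xi,p}$. Since $w$ is decreasing, Lemma \ref{estimate}(i) with exponents $\infty$ and $1$ gives
$$n\theta_{\xi,n}(A_w)\leqslant2\sum_{k=1}^nk^{-1/q}\leqslant2pn^{1/p}.$$
Thus $A_w\in\NN_{\xi,p}$.

(iii) Let $w_k=k^{-1/q}\log(k+1)$. This sequence lies in $\ell_{q+\eta}$ for every $\eta>0$, so $A_w\in\AAA_{\xi,r}\subset\PP_{\xi,r}$ for all $1<r<p$. Hence $\mathsf{p}_\xi(A_w)\leqslant q$. On the other hand, $A_w\notin\NN_{\xi,p}$, because Lemma \ref{estimate}(ii) gives
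$$n^{1/q}\theta_{\xi,n}(A_w)\geqslant\frac1n\sum_{k=1}^n\log(k+1)\longrightarrow\infty.$$

(iv) Given $\tau=(t_k)\in T^\nn$, divide $\nn$ into consecutive intervals by the rule that an interval beginning at $l$ has length $1+\sum_{k<l}\nu(t_k)$. Let $v_k(\tau)$ be the reciprocal of the length of the interval containing $k$, and let $w_k=v_k^{1/q}$. Then $v_k(\tau)$ depends only on $t_1,\ldots,t_{k-1}$. Also $\sum_kv_k(\tau)=\infty$, since each interval contributes $1$.

Let $(c_k)$ be $(n,\tau)$-admissible, and let $l$ be the least index such that $l>n$ or $\nu(t_l)>n$. In the sum $\sum_kc_kv_k(\tau)$, the indices $k<l$ contribute at most $1$, because there are at most $n$ of them and each has $c_k\leqslant1/n$. The interval containing $l$ contributes at most $2$. Every later interval has length greater than $\sum_{k\leqslant l}\nu(t_k)>n$, so together these contribute at most $n^{-1}\sum_kc_k\leqslant1$. By Lemma \ref{estimate}(i), $\|a\|_{\xi,A_w}\leqslant4^{1/q}\|a\|_p$. Thus $A_w\in\AAA_{\xi,p}$.

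Suppose that $A_w\in\TT_{\xi,p}$, and take $\tn{\cdot}$ and $C$ from Lemma \ref{smooth}. Starting with $y_0=0$, we choose $t_k\in MAX(T)$ and $y_k$ recursively. Once $t_1,\ldots,t_{k-1}$ are chosen, $v_k$ is determined, and we put $a_k=v_k^{1/p}$. Lemmas \ref{smooth} and \ref{space}(i) provide $t_k$ such that
$$y_k=y_{k-1}+a_kA_wz_{k,t_k}\qquad\text{satisfies}\qquad\tn{y_k}\leqslant\bigl\|(\tn{y_{k-1}},Ca_k)\bigr\|_p+2^{-k}.$$
Let $\tau=(t_k)$ and $V_n=\sum_{k=1}^nv_k(\tau)$. By induction, $\tn{y_n}\leqslant C\|(a_k)_{k=1}^n\|_p+\sum_{k=1}^n2^{-k}$. Since $a_kw_k(\tau)=v_k(\tau)$, it follows that
$$V_n=y_n(\tau)\leqslant\tn{y_n}\leqslant CV_n^{1/p}+1,$$
where $1/\infty=0$. This is impossible, because $V_n\to\infty$ and $p>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{contain} and \ref{distinct} give everything except the properness of two containments. For these, fix $1<r<p$ and use the same theorems to obtain
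$$\PP_{\xi,\infty}\subset\TT_{\xi,2p}\subsetneq\PP_{\xi,2p}\subset\TT_{\xi,p},\qquad
\PP_{\xi,p}\subset\TT_{\xi,r}\subsetneq\PP_{\xi,r}\subset\DD_{\xi+1}.\qedhere$$
\end{proof}

\begin{rem}\upshape
At a limit ordinal $\xi$, the example in \cite{C6} separating $\TT_{\xi,p}$ from $\AAA_{\xi,p}$ is a Tsirelson sum indexed by a sequence cofinal in $\xi$. Here the sets $\{\nu\leqslant N\}$ take the place of that sequence. They exhaust $T$ in countably many steps whatever the cofinality of $\xi$, and each is negligible by Lemma \ref{space}(ii).
\end{rem}

\end{document}
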